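\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{charter}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\G{{\Gamma}}
\def\bs{\backslash}
\def\bss{{\bs\!\bs}}
\def\Ecal{{\mathcal E}}
\def\Fcal{{\mathcal F}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Pcal{{\mathcal P}}
\def\Scal{{\mathcal S}}
\def\Sm{S\!m}
\def\Sf{S\!f}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Orth{\operatorname{O}}
\newcommand\Res{\operatorname{Res}}
\newcommand\pic{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Plane sextics and the periods of cubics]{Plane sextics and the periods of cubic hypersurfaces}
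\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J70, 14J10, 14J28}
\keywords{Cubic hypersurface, period map, K3 surface}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Laza and Looijenga on the image of the period map for cubic fourfolds with simple singularities. It requires no classification of semistable cubics and no analysis of their degenerations. The periods missed by smooth cubics form a connected divisor, and we find its components with the help of one complete curve of singular plane sextics. We then obtain the corresponding theorems in lower dimension and the identification of invariants of cubic forms with automorphic forms.
\end{abstract}

\maketitle

\section{Introduction}
A Torelli theorem embeds a moduli space in a space of Hodge structures, but does not tell which Hodge structures occur. For cubic fourfolds the embedding is due to Voisin \cite{voisin}. Its image was predicted by Hassett \cite{hassett} and determined by Laza \cite{laza2} and Looijenga \cite{l4f}. The period space contains two distinguished divisors, the nodal and the special one. The smooth cubics fill the complement of both, and the cubics with simple singularities fill the complement of the second. In \cite[\S5]{fermat} Looijenga starts from this theorem and, by adding cubes of new variables, obtains its analogues in lower dimension, along with a description of the invariants of cubic forms as automorphic forms. This recovers results of Allcock--Carlson--Toledo \cite{act1}, \cite{act2} and Looijenga--Swierstra \cite{ls}. Our aim is to prove these results of \cite[\S5]{fermat}, the fourfold theorem included.

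The proofs of Laza and Looijenga both begin with the classification of semistable cubic fourfolds \cite{yokoyama}, \cite{laza1} and then study the periods near the worst of these, the one by means of Kirwan blowups and limit mixed Hodge structures, the other by means of boundary pairs and the compactifications of \cite{arr}. A later argument of Bayer and Mongardi \cite[Appendix B]{debarre} uses the period map of hyperk\"ahler eightfolds. It gives a weaker statement, which concerns smooth cubics and leaves out the divisor of cubics containing a plane.

We shall never meet a cubic with a nonsimple singularity. The moduli space of smooth cubics is affine, so that by a familiar principle its complement in the period space is a connected divisor. A component other than the two expected ones must therefore meet one of them. It cannot meet the nodal divisor away from the special one, because K3 surfaces of degree $6$ supply a cubic for each point there. A degree computation on a curve of plane sextics then shows that it cannot meet the special divisor either. This last step, Proposition \ref{prop:key}, is the new point. Apart from general facts, we rely on Voisin's theorem, the classical theory of K3 surfaces and the Hodge structure of a cubic with one node.

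Section 2 collects what we need about cubics with simple singularities. Their stability is known from \cite{yokoyama}, \cite{laza1} and also follows from a general criterion of Park \cite{park}; we give a direct proof. Section 3 sets up the period maps. In Section 4 we study the two divisors, whose relation with K3 surfaces goes back to \cite{voisin} and \cite{hassett}. (Curves in the nodal divisor also serve as test curves for Barros--He--Kiefer \cite{bhk}, who take the fourfold theorem as given.) Section 5 contains the main theorem and its consequences. The passage to lower dimension uses a finite map of orbit spaces, as it does in \cite{fermat} and in the work of Yu--Zheng \cite{yz}.

\section{Cubics with simple singularities}

Throughout, $k\in\{0,1,2,3\}$ and $m=6-k$. Let $S_m$ be the space of cubic forms in $Z_0,\dots,Z_{m-1}$. For $F\in S_m$ we put
\[
\hat F:=F+Z_m^3+\cdots+Z_5^3\in S_6
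\]
and write $Y(F)\subset\PP^5$ for the fourfold defined by $\hat F$. Let $\Sm_m\subset\Sf_m\subset S_m$ be the open sets where $Y(F)$ is smooth, resp.\ has at most simple singularities. A simple singularity is one with a local equation $uw+g(x,y,z)$, where $g$ defines a rational double point.

The discriminant $S_m-\Sm_m$ is an irreducible hypersurface whose general member has a single node. For $k=0,1,2$ that node gives $Y(F)$ a singularity of type $A_1$, $A_2$, $D_4$ respectively. Hence $S_m-\Sf_m$ has codimension $\ge2$ when $k\le2$.

\subsection*{Stability}
The use of the Hessian in the next proof is borrowed from K.~Saito \cite{saito}.

\begin{proposition}\label{prop:stable}
Every $F\in\Sf_m$ is stable for $\SL(m)$.
\end{proposition}
\begin{proof}
A one-parameter subgroup of $\SL(m)$ that violates the Hilbert--Mumford criterion for $F$ also does so for $\hat F$. So let $m=6$ and suppose that $F$ is not stable. In suitable coordinates there are then weights $w_0\le\cdots\le w_5$, not all zero and with sum zero, for which each monomial of $F$ has weight $\ge0$.

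We have $2w_j+w_{6-j}\ge0$ for $j=1,2,3$. Otherwise $\partial_0F,\dots,\partial_{6-j}F$ would vanish on the $\PP^j$ given by $Z_{j+1}=\cdots=Z_5=0$, and the other $j-1$ derivatives would cut out in it a singular locus of positive dimension. So in the identity
\[
(2w_0+w_5)+(2w_1+w_5)+(2w_2+w_4)+(2w_3+w_4)=0
\]
the last three terms are $\ge0$.

If the first term is also $\ge0$, then all four vanish and the weights are proportional to $(-1,-1,0,0,0,2)$. Thus $F=Z_5Q+C(Z_2,Z_3,Z_4)$. At a zero of $Q$ on the line $Z_2=\cdots=Z_5=0$ we find a singularity whose quadratic part has rank $\le2$, and this is not simple.

So $2w_0+w_5<0$. Give $z_i=Z_i/Z_0$ the weight $a_i=(w_i-w_0)/(-3w_0)$. Then $0\le a_i<1$ and $a_1+\cdots+a_5=2$. The ideal $I\subset\CC\{z_1,\dots,z_5\}$ generated by the monomials of weight $\ge1$ lies in the square $\mathfrak m^2$ of the maximal ideal and contains $f:=F(1,z)$. Hence $f$ has a singularity at $0$, which is simple. Let us pass to jets of high order. By Arnol'd's characterization of simple germs \cite{agv}, a neighborhood of $f$ in $\mathfrak m^2$ is covered by finitely many right equivalence classes, all of them simple. One of these must contain a nonempty open subset of $I$. For $g$ in that subset, $I$ is tangent to the class of $g$ and so lies in the Jacobian ideal of $g$. But all monomials of the Hessian determinant of $g$ have weight $\ge5-2\sum a_i=1$, so that this determinant is in $I$. This is impossible, since the Hessian of an isolated singularity generates the socle of its Jacobian algebra.
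\end{proof}

Thus $\Mcal_k:=\SL(m)\bs\Sf_m$ is an open subset of the normal affine variety $\SL(m)\bss S_m$. Its dimension is $\binom{m+2}{3}-m^2+1=1+\binom m3$. The following is a variant of \cite[Prop.~3.5]{fermat}.

\begin{lemma}\label{lemma:finite}
The morphism $\SL(m)\bss S_m\to\SL(6)\bss S_6$ defined by $F\mapsto\hat F$ is finite, and so is its restriction $\Mcal_k\to\Mcal_0$.
\end{lemma}
\begin{proof}
An invariant $P$ of degree $n$ on $S_6$ satisfies $P(F\circ g)=\det(g)^{n/2}P(F)$, and so pulls back to a homogeneous invariant of degree $mn/6$. For the first assertion it is therefore enough to find in every $\CC^\times$-orbit other than the vertex a point that does not map to the vertex.

We use the hermitian product on polynomials for which $\partial_i$ is adjoint to multiplication by $Z_i$. By Kempf--Ness \cite{kn}, a nonzero $\SL(m)$-orbit is closed if and only if it contains an $F$ with $\langle\partial_iF,\partial_jF\rangle=c\,\delta_{ij}$ for some $c>0$. Rescale such an $F$ so that $c=\|3Z_5^2\|^2$. Then $\hat F$ satisfies the same condition, and so its orbit is closed and nonzero.

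By Proposition \ref{prop:stable}, the preimage of $\Mcal_0$ is $\Mcal_k$. This gives the second assertion.
\end{proof}

\subsection*{Projection from a singular point}
A singular cubic fourfold has in suitable coordinates an equation $F=Z_0Q+C$, with $Q$ and $C$ forms in $Z_1,\dots,Z_5$. Let $\Sigma\subset\PP^4$ be the scheme $Q=C=0$. The next lemma is well known (see Wall \cite{wall}).

\begin{lemma}\label{lemma:projection}
We have $F\in\Sf_6$ if and only if $\Sigma$ is a surface with at most rational double points.
\end{lemma}
\begin{proof}
Either condition implies that $Q$ has rank $\ge3$ and does not divide $C$, so we assume this. Let $\tilde Y$ be the blowup of $Y(F)$ at $p=[1:0:\cdots:0]$. We show that both conditions say that $\tilde Y$ has at most simple singularities.

At $p$ the fourfold has an equation $uw+g(x,y,z)$, with $g$ of multiplicity $2$. The singularities of $\tilde Y$ over $p$ are obtained by adding $uw$ to the local equations of the singularities of the blowup of the surface $g=0$. Now a surface double point is rational if and only if its blowup has at most rational double points. (The `only if' is classical. Conversely, the point is then isolated, hence normal, and it is canonical because the blowup is crepant.) This deals with the first condition.

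On the other hand, $\tilde Y$ is the hypersurface $sQ+tC=0$ in a $\PP^1$-bundle over $\PP^4$. It is smooth over $\PP^4-\Sigma$. Over a point of $\Sigma$ where $dQ=dC=0$ it is singular along the whole fiber. At any other point, the ideal of $\Sigma$ has the form $(u,g(x,y,z))$ in suitable local coordinates, and the only possible singularity of $\tilde Y$ over that point has the equation $uw+g(x,y,z)$. This deals with the second.
\end{proof}

\section{The period maps}

\subsection*{The period domains}
Our notation is essentially that of \cite{fermat}. Let $\Lambda$ be the middle cohomology lattice of the Fermat cubic fourfold, $\eta\in\Lambda$ the square of the hyperplane class, $\Lambda_o:=\eta^\perp$, $V:=\Lambda_o\otimes\CC$, and $\G$ the group of isometries of $\Lambda$ that fix $\eta$. One can write
\begin{equation}\label{eq:lattice}
\Lambda=2E_8\perp2U\perp\ZZ e_1\perp\ZZ e_2\perp\ZZ e_3,\qquad e_i\cdot e_i=1,\quad\eta=e_1+e_2+e_3,
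\end{equation}
see \cite[\S2]{hassett}. We put
\[
\Omega:=\{\omega\in V:\omega\cdot\omega=0,\ \omega\cdot\bar\omega<0\},\qquad\DD:=\PP\Omega,\qquad X:=\G\bs\DD.
\]
By Baily--Borel \cite{bb}, $X$ is an irreducible quasi-projective variety of dimension $20$ that has a projective completion with boundary of dimension one, and the tautological bundle $\Ocal_\DD(-1)$ descends to an ample $\QQ$-line bundle on it. As $X$ has only quotient singularities, its divisors are $\QQ$-Cartier.

For $F\in\Sm_m$, the line $H^{3,1}(Y(F))$ is spanned by the residue $\omega(F)$ of $\hat F^{-2}dZ_0\wedge\cdots\wedge dZ_5$. For the Fermat form, Griffiths' theory \cite{griffiths} gives the basis
\[
\omega_J:=\Res\frac{\prod_{j\in J}Z_j\;dZ_0\wedge\cdots\wedge dZ_5}{(Z_0^3+\cdots+Z_5^3)^{2+q}},\qquad J\subset\{0,\dots,5\},\quad|J|=3q,
\]
of $V$, with $\omega_J$ of type $(3-q,1+q)$. Let $u_i$ multiply $Z_i$ by $\zeta:=e^{2\pi\sqrt{-1}/3}$. It multiplies $\omega_J$ by $\zeta^2$ if $i\in J$ and by $\zeta$ otherwise. In particular, it fixes no nonzero vector of $V$.

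The group $G_k=\Scal_k\ltimes\mu_3^k$ acts on the last $k$ coordinates and fixes every $\hat F$. Let $\G_k$ be its centralizer in $\G$, let $V_k\subset V$ be its eigenspace containing $\omega_\emptyset$, and put $\Omega_k:=\Omega\cap V_k$. For $k>0$ the space $V_k$ is spanned by the $\omega_J$ with $J\subset\{0,\dots,m-1\}$. It is isotropic and has hermitian signature $(\binom m3,1)$, so that $\PP\Omega_k$ is a ball. Hence for every $k$, $\G_k\bs\Omega_k$ is a connected normal analytic space of the same dimension as $\Mcal_k$.

\subsection*{Smooth cubics}
A \emph{marking} of $F\in\Sm_m$ is a $G_k$-equivariant isometry $H^4(Y(F))\cong\Lambda$ that takes the square of the hyperplane class to $\eta$. Markings exist since $\Sm_m$ is connected, and $\G_k$ permutes them simply transitively. A marking takes $\omega(F)$ to a point of $\Omega_k$, the \emph{period} of the marked form. This defines $\Psi_k:\SL(m)\bs\Sm_m\to\G_k\bs\Omega_k$. By rescaling the first $m$ coordinates we see that
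\begin{equation}\label{eq:scale}
\Psi_k(t^3F)=t^{-m}\Psi_k(F).
\end{equation}

\begin{theorem}[Voisin \cite{voisin}]\label{thm:torelli}
A Hodge isometry between the middle cohomology lattices of two smooth cubic fourfolds that preserves the square of the hyperplane class comes from exactly one projective isomorphism.
\end{theorem}

For a proof that involves neither singular cubics nor the image of the period map, see Charles \cite{charles}.

\begin{corollary}\label{cor:torelli}
Marked smooth forms with the same period lie in the same $\SL(m)$-orbit. In particular, $\Psi_k$ is injective on $\SL(m)\bs\Sm_m$.
\end{corollary}
\begin{proof}
If $F$ and $F'$ are such forms, then the theorem gives a $g\in\GL(6)$ that respects the markings and satisfies $\hat F'\circ g=\hat F$. As $g^*\omega(F')=\det(g)\,\omega(F)$, we have $\det(g)=1$. This settles the case $k=0$. For $k>0$, uniqueness shows that $g$ commutes with $G_k$ up to scalars. These scalars are trivial, for $G_k$ is generated by complex reflections of $\CC^6$ and no other multiple of such a reflection is a reflection. So $g=(A,cI_k)$ with $c^3=1$, and $c^{-1}A\in\SL(m)$ is as desired.
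\end{proof}

\subsection*{Extension across simple singularities}
The following is standard, but we need it for $\Omega$ and not just for $\DD$.

\begin{lemma}\label{lemma:extension}
The period map extends to a holomorphic map $\Psi_k:\Mcal_k\to\G_k\bs\Omega_k$.
\end{lemma}
\begin{proof}
Let $N$ be a small ball about a point of $\Sf_6$. The monodromy group of $N\cap\Sm_6$ lies in a product of finite Weyl groups, so that $\omega$ becomes single valued on a normal finite branched cover $\tilde N$ of $N$. A component of $\DD$ is isomorphic to a bounded convex domain. By Riemann's extension theorem and the maximum principle, $[\omega]$ therefore extends to a map $\tilde N\to\DD$. Locally we then have $\omega=f\omega'$, where $\omega'$ is a holomorphic map to $\Omega$ and $f$ is a unit away from the discriminant. We must show that $f$ is a unit everywhere. By normality it suffices to do this over a general cubic with one node.

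Near the node the family has the form $\sum_{i=1}^5z_i^2=t$, where $t$ is an equation for the discriminant, and $\omega$ is the residue of $a\,dz/(\sum z_i^2-t)^2$ with $a$ a unit. Let $r$ be the vanishing cycle. A cycle orthogonal to $r$ can be moved away from the node, and so its period is holomorphic on $N$. The integral of $a\,dz/d(\sum z_i^2)$ over the vanishing sphere in $\sum z_i^2=s$ is $s^{3/2}$ times a unit, and the period of $r$ is a nonzero constant times its derivative at $s=t$. Hence $\omega=\omega_1+t^{1/2}b\,r$, with $\omega_1$ holomorphic on $N$ and $b$ a unit. If $\omega_1$ vanished along $t=0$, then $[\omega]$ would tend to $[r]\notin\DD$. So $f$ has neither a pole nor a zero along $t=0$.

This proves the lemma for $k=0$. For $k>0$, start from a marked element of $\Sm_m$ and restrict the extension to the irreducible component through it of the preimage of $\{\hat F:F\in S_m\}$ in $\tilde N$. Its values lie in $\Omega_k$, since $\Omega_k$ is closed in $\Omega$.
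\end{proof}

\section{The nodal and the special divisor}

For $x\in\Lambda$ we write $\DD_x$ for the set of points of $\DD$ orthogonal to $x$. Let $\Ecal$ be the set of $e\in\Lambda$ with $e\cdot e=e\cdot\eta=1$. The hyperplanes of $V$ orthogonal to an element of $\Ecal$ are the \emph{special} ones (the special vectors of \cite{fermat} are the $\eta-3e$). Those orthogonal to a \emph{root}, that is, to an $r\in\Lambda_o$ with $r\cdot r=2$, are the \emph{nodal} ones. Both collections are locally finite on $\DD$, and by Eichler's criterion each is a single $\G$-orbit. They define distinct irreducible hypersurfaces $D_s$ and $D_n$ in $X$, Hassett's divisors of discriminant $2$ and $6$ \cite[\S3]{hassett}.

The elements of $\Ecal$ orthogonal to a given point of $\DD$ lie in a positive definite lattice and hence are orthonormal. If $e$ and $e'$ are two of them, then $\eta-e-e'$ is a third, and a fourth would be orthogonal to $\eta$. So, as observed in \cite[\S1]{l4f}, their number is $0$, $1$ or $3$. The locus $\tilde T\subset\DD$ where it is $3$ is a locally finite \emph{disjoint} union of submanifolds $\DD_e\cap\DD_{e'}$ of dimension $18$. We denote its image in $D_s$ by $T$.

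\subsection*{K3 surfaces of degree two and six}
In terms of \eqref{eq:lattice}, the sublattices of $\Lambda_o$ orthogonal to $e_1$ and to the root $e_2-e_3$ are
\[
L_2=2E_8\perp2U\perp\ZZ(e_2-e_3),\qquad L_6=2E_8\perp2U\perp\ZZ(\eta-3e_1).
\]
Up to the sign of the form, $L_d$ is the primitive lattice $h^\perp$ of a K3 surface with a nef class $h$ of degree $d$. Its discriminant group is cyclic of order $d$ and has no automorphisms but $\pm1$. So every isometry of $L_d$ is up to sign induced by an element of $\G$, and also by an isometry of the K3 lattice that fixes $h$. The period space $\Fcal_d:=\Orth(L_d)\bs(\DD\cap\PP(L_d\otimes\CC))$ of these surfaces therefore comes with a finite surjection
\[
j_2:\Fcal_2\to D_s,\qquad\text{resp.}\qquad j_6:\Fcal_6\to D_n.
\]
We use the following classical facts.
\begin{enumerate}
\item[(a)] Every point of $\Fcal_d$ is the period of a pair $(S,h)$, with $S$ a K3 surface and $h$ a nef class of degree $d$, and this pair is unique up to isomorphism. The period varies holomorphically in families of polarized K3 surfaces with rational double points \cite[Ch.~5--7]{huybrechts}.
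\item[(b)] For $d=2$, the system $|h|$ makes $S$ the minimal resolution of a double plane branched along a sextic with simple singularities if and only if no isotropic $f\in\pic(S)$ has $f\cdot h=1$. For $d=6$, if no isotropic $f\in\pic(S)$ has $f\cdot h=2$, then $|h|$ maps $S$ birationally onto a complete intersection of a quadric and a cubic in $\PP^4$ with at most rational double points \cite{sd}.
\item[(c)] If $F=Z_0Q+C$ is general, then the orthogonal complement of $\eta$ and the vanishing cycle in the limit Hodge structure at $F$ is, up to twist and sign, the primitive cohomology of $\Sigma$ \cite[\S4]{voisin}, \cite[\S4.2]{hassett}. In other words, the period of $F$ in $X$ is the image under $j_6$ of the period of $\Sigma$.
\end{enumerate}
By Lemma \ref{lemma:projection} and continuity, the last assertion holds for all $Z_0Q+C\in\Sf_6$.

\begin{lemma}\label{lemma:six}
The period in $X$ of a singular member of $\Sf_6$ lies in $D_n$. A point of $D_n$ is the period of only finitely many projective equivalence classes of such cubics, and of at least one if it is not in $D_s$.
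\end{lemma}
\begin{proof}
The surface $\Sigma$ determines $(Q,C)$ up to scalars and up to adding a multiple of $Q$ to $C$, and so determines the cubic up to projective equivalence. In view of (a)--(c) and Lemma \ref{lemma:projection}, it remains to show that a K3 surface of degree $6$ having an isotropic $f\in\pic(S)$ with $f\cdot h=2$ maps to $D_s$. The class $v=h-3f$ is orthogonal to $h$ and to the period. As a vector of $L_6$ it has $v\cdot v=6$ and $v\cdot L_6\subset3\ZZ$. Hence $\pm v\equiv\eta-3e_1\pmod{3L_6}$, so that $\pm v=\eta-3e$ for some $e\in\Lambda$. It follows that $e\in\Ecal$.
\end{proof}

Let $\Pcal\subset\PP^{27}$ be the open set of plane sextics with at most simple singularities, and let $\phi:\Pcal\to D_s$ be the period map of the double planes, followed by $j_2$.

\begin{lemma}\label{lemma:two}
The image of $\phi$ is $D_s-T$, and $\phi$ maps the singular sextics to $D_n$.
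\end{lemma}
\begin{proof}
The map $f\mapsto\delta=h-2f$ is a bijection from the isotropic vectors of the K3 lattice with $f\cdot h=1$ onto the roots $\delta\in L_2$ with $\delta\equiv e_2-e_3\pmod{2L_2}$. The map $\delta\mapsto\frac12(e_2+e_3+\delta)$ is a bijection from these roots onto the elements of $\Ecal$ orthogonal to $e_1$. Both preserve orthogonality to a point of $\DD_{e_1}$, so that the first assertion follows from (a) and (b). If the sextic is singular, then an exceptional curve on $S$ gives a root orthogonal to the period.
\end{proof}

\subsection*{A test curve}

\begin{lemma}\label{lemma:curve}
There exist a smooth connected complete curve $B$ and a morphism $\beta:B\to\Fcal_6$ such that $\gamma:=j_6\beta$ maps $B$ to $D_s-T$ and
\begin{enumerate}
\item[(i)] $\deg\gamma^*D_s\le0$,
\item[(ii)] $\deg\gamma^*E>0$ for every hypersurface $E\subset X$ that meets $D_s-T$ without containing it.
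\end{enumerate}
\end{lemma}
\begin{proof}
A sextic outside $\Pcal$ is nonreduced or has a point of multiplicity $\ge3$, and such sextics have codimension $\ge4$. So a general plane in $\PP^{27}$ lies in $\Pcal$. It meets the discriminant in a complete curve, which $\phi$ maps to $D_n\cap(D_s-T)$. Since $j_6$ is finite and onto $D_n$, this map lifts to $\Fcal_6$ on a finite cover $B$ of a component of that curve.

Near a point of $\DD_e-\tilde T$, the preimage of $D_s$ in $\DD$ is a positive multiple of $\DD_e$. The linear form $\omega\mapsto\omega\cdot e$ identifies the normal bundle of $\DD_e$ with $\Ocal(1)$, equivariantly for the stabilizer of $e$. So the restriction of $\Ocal_X(D_s)$ to $D_s-T$ is a negative multiple of the ample class. This gives (i).

In the situation of (ii), $\phi^*E$ is a nonzero effective $\QQ$-divisor on $\Pcal$ by Lemma \ref{lemma:two}. Its closure in $\PP^{27}$ is ample, and $B\to\Pcal$ is not constant.
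\end{proof}

\begin{proposition}\label{prop:key}
Let $E\subset X$ be a hypersurface that contains neither $D_n$ nor $D_s$. If $E\cap D_n\subset D_s$, then $E$ is disjoint from $D_s$, and hence from $D_n$.
\end{proposition}
\begin{proof}
Near a point of $\beta(B)$, the space $\Fcal_6$ is a finite quotient of an open subset of some $\DD_r$. Only one special hyperplane passes through that point, and so $j_6^{-1}D_s$ is there the image of a smooth hypersurface $\DD_r\cap\DD_e$. Thus $j_6^{-1}D_s$ is locally irreducible along $\beta(B)$. By assumption it contains the support of the effective divisor $j_6^*E$. As $B$ is connected, there is a rational number $a\ge0$ such that $j_6^*E=a\,j_6^*D_s$ near $\beta(B)$. Then
\[
\deg\gamma^*E=a\deg\gamma^*D_s\le0,
\]
and Lemma \ref{lemma:curve}(ii) shows that $E\cap D_s\subset T$.

Suppose that $E\cap D_s$ is nonempty and let $\tilde E$ be the preimage of $E$ in $\DD$. Then some $\tilde E\cap\DD_e$ is of dimension $18$ and lies in $\tilde T$. So $\tilde E$ contains a connected component $Z$ of $\tilde T$, say $Z\subset\DD_e\cap\DD_{e'}$. The lattice $\{\eta,e,e'\}^\perp$ is even unimodular of signature $(18,2)$ and hence contains a root $r$. The intersection $Z\cap\DD_r$ is nonempty and of dimension $17$. Near any of its points, $\tilde E\cap\DD_r$ has dimension $18$ and $\tilde T$ coincides with $Z$. But $E\cap D_n\subset E\cap D_s\subset T$, so that near such a point $\tilde E\cap\DD_r\subset Z\cap\DD_r$. This is a contradiction.
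\end{proof}

\section{The image of the period map}

Let $\Omega_k^f\subset\Omega_k$ be the complement of the special hyperplanes and $\Omega_k^\circ\subset\Omega_k^f$ the complement of the special and the nodal ones.

\begin{theorem}\label{thm:main}
For $k=0,1,2,3$ the period map is an isomorphism
\[
\Psi_k:\SL(6-k)\bs\Sf_{6-k}\xrightarrow{\ \cong\ }\G_k\bs\Omega_k^f,
\]
and it maps $\SL(6-k)\bs\Sm_{6-k}$ onto $\G_k\bs\Omega_k^\circ$. The space of $\SL(6-k)$-orbits of marked smooth forms is mapped isomorphically onto $\Omega_k^\circ$.
\end{theorem}

(In \cite{fermat} markings are taken modulo $G_k$, which is why the last assertion appears there with both sides divided by the center of $G_k$.)

\begin{proof}
We shall use Zariski's main theorem in its analytic form: a holomorphic map with finite fibers between connected normal spaces of the same dimension is an open embedding if it is injective off a proper analytic subset. In the first three steps, $k=0$.

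\emph{Step 1: the period map is an open embedding.}
The group $\CC^\times$ acts on $\G\bs\Omega$ with finite isotropy groups. So $\Psi_0$ has finite fibers by Corollary \ref{cor:torelli}, Lemma \ref{lemma:six} and \eqref{eq:scale}. Being injective on the smooth locus, it is an open embedding. By \eqref{eq:scale}, the images of $\Sm_6$ and $\Sf_6$ are the preimages of open subsets $M^\circ\subset M$ of $X$. Lemma \ref{lemma:six} says that
\begin{equation}\label{eq:sandwich}
D_n-D_s\ \subset\ M-M^\circ\ \subset\ D_n.
\end{equation}
In particular, the open set $M^\circ$ misses a dense subset of $D_n$, and hence all of $D_n$.

\emph{Step 2: the complement of $M^\circ$ lies in $D_n\cup D_s$.}
The variety $\SL(6)\bs\PP\Sm_6$ is affine and its period map is algebraic by Borel's theorem \cite{borel}. So $M^\circ$ is an affine Zariski open subset of $X$. Recall that the complement of a nonempty affine open subset in an irreducible complete variety of dimension $\ge2$ is connected and of pure codimension one \cite[II.3.1, II.6.2]{hartshorne}. Thus $X-M^\circ$ is a hypersurface. Let $E$ be the union of its irreducible components other than $D_n$ and $D_s$. By \eqref{eq:sandwich}, the open subset $E\cap M$ of $E$ lies in $D_n$, and so it is empty. Using \eqref{eq:sandwich} once more, we get $E\cap D_n\subset D_s$. Proposition \ref{prop:key} now shows that $E$ is disjoint from $D_n\cup D_s$.

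A general two-dimensional linear section $W$ of the Baily--Borel completion is an irreducible complete surface that lies in $X$ and meets every nonempty hypersurface of $X$. Since $W\cap M^\circ$ is affine, $W-M^\circ$ is connected. It meets $D_n$ and is covered by the disjoint closed sets $E$ and $D_n\cup D_s$. Hence $W\cap E=\emptyset$, and so $E=\emptyset$.

\emph{Step 3: the special divisor is missed.}
This is due to Hassett \cite[\S4.4]{hassett}, but the test curve gives it as well. Suppose that $D_s$ meets $M^\circ$, so that $M^\circ=X-D_n$. The preimage of $D_s$ in $\Sm_6$ is the zero set of a homogeneous polynomial $P$, which we can take to be invariant because $\SL(6)$ is connected and has no nontrivial characters. If $\Delta$ is the discriminant, then $P^{\deg\Delta}/\Delta^{\deg P}$ is a rational function on $X$ with divisor $aD_s-bD_n$, where $a>0$. Restriction to $W$ shows that $b>0$. This contradicts Lemma \ref{lemma:curve}, by which $\deg\gamma^*D_s\le0<\deg\gamma^*D_n$.

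So $M^\circ=X-(D_n\cup D_s)$. By \eqref{eq:sandwich}, the open subset $M\cap D_s$ of $D_s$ now lies in $D_n$ and hence is empty. We conclude that $M=X-D_s$.

\emph{Step 4: lower dimension.}
By the case just proved, $\Psi_k$ takes its values in $\G_k\bs\Omega_k^f$, and the preimage of $\G_k\bs\Omega_k^\circ$ is the smooth locus. The composite
\[
\Mcal_k\xrightarrow{\ \Psi_k\ }\G_k\bs\Omega_k^f\longrightarrow\G\bs\Omega_0^f\cong\Mcal_0
\]
is the finite morphism of Lemma \ref{lemma:finite}. So the first arrow is proper and has finite fibers. By Corollary \ref{cor:torelli} it is an open embedding. Its image is closed and its target connected, so that it is an isomorphism.

Finally, $\G_k$ permutes the markings of a form transitively, and so every point of $\Omega_k^\circ$ is the period of a marked smooth form. The last assertion then follows from Corollary \ref{cor:torelli}.
\end{proof}

Denote by $A_d(\Omega_k^f)^{\G_k}$ the space of $\G_k$-invariant meromorphic functions on $\Omega_k$ that are holomorphic on $\Omega_k^f$ and of weight $d$, that is, homogeneous of degree $-d$.

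\begin{corollary}\label{cor:rings}
For $k=0,1,2$, pullback along $\Psi_k$ is an isomorphism
\[
A_\bullet(\Omega_k^f)^{\G_k}\cong\CC[S_{6-k}]^{\SL(6-k)}
\]
that takes weight $d$ to degree $d(6-k)/3$. In particular, the algebra on the left is normal and generated by finitely many elements of positive weight, and $\G_k\bs\Omega_k^f$ is open in its spectrum with complement of codimension $\ge2$.
\end{corollary}
\begin{proof}
A form of weight $d$ pulls back to an invariant holomorphic function on $\Sf_m$. This extends to $S_m$ by Hartogs' theorem, and by \eqref{eq:scale} it is a homogeneous polynomial of degree $dm/3$.

Conversely, let $P\ne0$ be an invariant of degree $n$. The action of the center of $\SL(m)$ shows that $d:=3n/m$ is an integer. By the theorem, $P$ is a $\G_k$-invariant holomorphic function of weight $d$ on $\Omega_k^f$, and we must see that it is meromorphic on $\Omega_k$. For $k=0$, choose a nonzero holomorphic automorphic form $\theta$ of some weight $d'>0$. We just saw that $\theta$ is an invariant polynomial. So $P^{d'}/\theta^d$ is a rational function on $M^\circ$, hence on $X$. It follows that $P^{d'}$, and therefore $P$, has poles of finite order along the special hyperplanes. For $k>0$, Lemma \ref{lemma:finite} shows that $P$ satisfies a monic equation with coefficients coming from $\CC[S_6]^{\SL(6)}$. These coefficients have poles of finite order, and then so has $P$.

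For the assertion about the codimension, note that the algebra of invariants is factorial, so that a divisor in the complement would give one in $S_m-\Sf_m$.
\end{proof}

For cubic surfaces no poles occur, so that their GIT compactification is the Baily--Borel compactification of the ball quotient, as was first shown in \cite{act1}.

\begin{proposition}
No special hyperplane meets $\Omega_2$. Hence $\SL(4)\bs\Sf_4\cong\G_2\bs\Omega_2$, and $\CC[S_4]^{\SL(4)}$ is the algebra of holomorphic $\G_2$-automorphic forms on $\Omega_2$.
\end{proposition}
\begin{proof}
Suppose that $\omega\in\Omega_2$ is orthogonal to $e\in\Ecal$. As $\omega$ is an eigenvector of $u_4$ and $u_5$, these permute the one or three elements of $\Ecal$ orthogonal to $\omega$. They do so without fixed points, for they fix no nonzero vector of $V$. So both act as $3$-cycles, and $e$ is fixed by $u_4u_5$ or by $\tau:=u_4u_5^{-1}$.

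In the first case $e$ is orthogonal to $V_2$, on which $u_4u_5$ acts as a scalar $\ne1$. This is impossible, since the period of the Fermat cubic lies in $\Omega_2^f$.

In the second case, consider the plane $\Pi$ on the Fermat cubic given by $Z_0+Z_1=Z_2+Z_3=Z_4+Z_5=0$. The planes $\Pi,\tau\Pi,\tau^2\Pi$ make up the linear section $Z_0+Z_1=Z_2+Z_3=0$, so that their classes add up to $\eta$. This gives $1=e\cdot\eta=3\,e\cdot[\Pi]$, which is absurd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{act1} D.~Allcock, J.~Carlson, D.~Toledo, \emph{The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom. 11 (2002), 659--724.

\bibitem{act2} D.~Allcock, J.~Carlson, D.~Toledo, \emph{The moduli space of cubic threefolds as a ball quotient}, Mem. Amer. Math. Soc. 209 (2011), no.~985.

\bibitem{agv} V.~I.~Arnol'd, S.~M.~Gusein-Zade, A.~N.~Varchenko, \emph{Singularities of differentiable maps} I, II, Birkh\"auser, 1985, 1988.

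\bibitem{bb} W.~Baily, A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. 84 (1966), 442--528.

\bibitem{bhk} I.~Barros, S.~He, P.~Kiefer, \emph{Finite generation of Noether--Lefschetz divisors and the slope of the moduli space of cubic fourfolds}, arXiv:2602.08463.

\bibitem{borel} A.~Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972), 543--560.

\bibitem{charles} F.~Charles, \emph{A remark on the Torelli theorem for cubic fourfolds}, arXiv:1209.4509.

\bibitem{debarre} O.~Debarre, \emph{Hyperk\"ahler manifolds}, arXiv:1810.02087.

\bibitem{griffiths} P.~Griffiths, \emph{On the periods of certain rational integrals} I, II, Ann. of Math. 90 (1969), 460--541.

\bibitem{hartshorne} R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

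\bibitem{hassett} B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. 120 (2000), 1--23.

\bibitem{huybrechts} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{kn} G.~Kempf, L.~Ness, \emph{The length of vectors in representation spaces}, in: Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{laza1} R.~Laza, \emph{The moduli space of cubic fourfolds}, J. Algebraic Geom. 18 (2009), 511--545.

\bibitem{laza2} R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. 172 (2010), 673--711.

\bibitem{arr} E.~Looijenga, \emph{Compactifications defined by arrangements} II, Duke Math. J. 119 (2003), 527--588.

\bibitem{l4f} E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. 177 (2009), 213--233; section numbers refer to arXiv:0705.0951.

\bibitem{fermat} E.~Looijenga, \emph{Fermat varieties and the periods of some hypersurfaces}, Adv. Stud. Pure Math. 58 (2010), 47--67; arXiv:1005.1733.

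\bibitem{ls} E.~Looijenga, R.~Swierstra, \emph{The period map for cubic threefolds}, Compos. Math. 143 (2007), 1037--1049.

\bibitem{park} S.~G.~Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.

\bibitem{sd} B.~Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\bibitem{saito} K.~Saito, \emph{Einfach-elliptische Singularit\"aten}, Invent. Math. 23 (1974), 289--325.

\bibitem{voisin} C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$}, Invent. Math. 86 (1986), 577--601; erratum, ibid. 172 (2008), 455--458.

\bibitem{wall} C.~T.~C.~Wall, \emph{Sextic curves and quartic surfaces with higher singularities}, preprint, 1999.

\bibitem{yokoyama} M.~Yokoyama, \emph{Stability of cubic hypersurfaces of dimension $4$}, RIMS K\^oky\^uroku Bessatsu B9 (2008), 189--204.

\bibitem{yz} C.~Yu, Z.~Zheng, \emph{Moduli spaces of symmetric cubic fourfolds and locally symmetric varieties}, Algebra Number Theory 14 (2020), 2647--2683.

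\end{thebibliography}
\end{document}
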